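\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{Notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{Example}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\M}{\overline{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\emdim}{emdim}
\DeclareMathOperator{\gr}{gr}

\title{Minimal singularities in dimension at least four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study minimal singularities in the sense of Koll\'ar, i.e.\ Cohen--Macaulay germs with minimal multiplicity and reduced tangent cone. We classify the isolated ones in every dimension $n\geq 4$, which extends the theorem of del Pezzo and Bertini to germs that are not cones. Double points aside, each of them is obtained by contracting a stable tree of rational curves in a space with hypersurface singularities $uv=f$. The trees which occur are those whose valences are all at least $n-1$. We then determine the deformations. They are unobstructed, the germ is smoothable exactly when all valences are at least $n$, and the cone over $\p^1\times\p^{n-2}$ is the only rigid one. The proof views the germ as a family of curves of genus zero and extends the cross-ratios of this family across the origin.
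\end{abstract}

\maketitle

\section*{Introduction}

Minimal singularities were defined by J.~Koll\'ar in~\cite{Ko}. They are the local counterpart of the projective varieties of minimal degree. By the theorem of del Pezzo and Bertini (see~\cite{EH}, and~\cite{Xa} for the reducible case), a \emph{cone} with an isolated minimal singularity is the cone over a quadric, a rational normal scroll or the Veronese surface.

For germs which are not cones, the theory has been developed in low dimension. A minimal curve singularity is a union of coordinate axes. The normal minimal surface singularities are the rational ones with reduced fundamental cycle. Their graphs are given in~\cite{Sp}, and their equations and deformations were worked out by T.~de Jong and D.~van Straten in~\cite{DJ-VS,Sand}. In particular they deform to the cone over a rational normal curve, as do all rational surface singularities by a theorem of U.~Karras~\cite{Ka}. Their semi-universal base spaces may have several components~\cite{Pi}.

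In higher dimension, multiplicity two gives hypersurfaces and multiplicity three is covered by the Hilbert--Burch theorem. The factoriality theorem of Hartshorne and Ogus~\cite{HO} bounds the dimension of a non-Gorenstein isolated singularity in terms of its codimension. Beyond this we know of no classification, and of no description of the deformations. We settle both problems for isolated minimal singularities of dimension $n\geq4$, in terms of the following data.

\begin{defi}
\label{defi-tree}
A \emph{stable tree} is a finite tree $\Gamma$ with some additional half-edges, called \emph{legs}, such that each vertex $x$ has valence $\val(x)\geq 3$. Legs count in the valence, and the word \emph{edge} will include them. We \emph{label} $\Gamma$ by attaching to each edge $\eps$ a germ $f_\eps:(\C^{n-1},0)\to(\C,0)$.
\end{defi}

We prove that an isolated minimal singularity $X$ of dimension $n\geq 4$ and multiplicity $e\geq3$ has a canonical small modification $Y\to X$. Its exceptional set is a tree of rational curves with dual graph a stable tree $\Gamma$ with $e$ legs. The space $Y$ is smooth except possibly at one point for each edge, where its equation is $uv=f_\eps$. We say exactly which labelled trees occur (thm.~\ref{main-thm}). Thus the scrolls have many local relatives, whereas the Veronese cone has none above dimension three.

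The deformations can then be read off the labelled tree (thm.~\ref{thm-def}). The semi-universal base is smooth. The general fibre has only cones over $\p^1\times\p^{n-2}$ as singularities, and we count them. We also obtain the analogue of the theorem of Karras.

The construction of examples from trees is not the new point. Total spaces over Artin components, the \emph{formats} of A.~R\"ohr (see~\cite{St}), have such modifications, and contractions of pointed curves of genus zero are studied in~\cite{Sm,Po}. What we add is that there are no other examples, together with the consequences of this fact. We do not treat dimension three, where the statement is false, nor germs with non-reduced tangent cone (see rem.~\ref{rem-final}).

\medskip
\noindent{\bf Organisation of the paper:}
\smallskip

Section~\ref{sec-genus0} collects standard facts about curves of genus zero. In section~\ref{sec-mini} they are used to identify minimal singularities with total spaces of deformations of the coordinate axes. Section~\ref{sec-models} builds a minimal singularity from a labelled tree.

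The new results are in the remaining sections:

\noindent$\bullet$ section~\ref{sec-ext} gives an extension property for maps to the moduli space of stable curves of genus zero;

\noindent$\bullet$ section~\ref{sec-main} deduces the classification;

\noindent$\bullet$ section~\ref{sec-cons} applies it to polar varieties and to the Artin component of a minimal surface singularity;

\noindent$\bullet$ section~\ref{sec-def} treats deformations.

We work with complex analytic germs, and shrink representatives when needed.

\section{Curves of genus zero}
\label{sec-genus0}

\subsection{Singular points}
We write $L_k$ for the germ at $0$ of the union of the coordinate axes of $\C^k$. Its ideal is generated by the products $z_az_b$ with $a\neq b$. It is Gorenstein if and only if $k\leq 2$.

A \emph{curve of genus zero} is a reduced connected projective curve with $H^1(\Oc)=0$. \emph{All its singular points are of type $L_k$.} Indeed, the arithmetic genus is the sum of the genera of the normalised components, of the first Betti number of the incidence graph of components and singular points, and of the numbers $\delta_p-r_p+1$, where $r_p$ is the number of branches at $p$. All these terms are non-negative, and the equality $\delta=r-1$ characterises $L_r$.

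\subsection{Contractions}
Let $q:Y\to S$ be a proper flat family of curves of genus zero over a complex space, not necessarily reduced. Let $D\neq0$ be a sum of disjoint sections passing through smooth points of the fibres. We put
$$R(Y)=\bigoplus_{k\geq0}q_*\Oc_Y(kD),\qquad C=\Proj R(Y).$$

\begin{lem}[cf.~\cite{Sm,Po}]
\label{lem-contr}
{\rm(i)} The graded pieces of $R(Y)$ are locally free and commute with base change, and $q_*\Oc_Y=\Oc_S$. Hence $C$ is flat over $S$, and its formation commutes with base change.

\noindent{\rm(ii)} There is a morphism $c:Y\to C$ over $S$, with $c_*\Oc_Y=\Oc_C$. It is an isomorphism away from those components of the fibres which do not meet $D$.

\noindent{\rm(iii)} In a nodal fibre, consider a maximal connected subcurve disjoint from $D$, meeting the rest of the fibre in $k$ points. Then $c$ contracts it to a point of type $L_k$ of the fibre of $C$.
\end{lem}

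\begin{proof}
On a fibre, the exact sequences
$$0\to\Oc((k-1)D)\to\Oc(kD)\to\Oc_D(kD)\to0$$
show that $H^1(\Oc(kD))=0$ for $k\geq0$, which gives (i). They also show that $\Oc(D)$ is generated by its sections and that $R(Y)$ is generated in degree one. This defines $c$. The sheaves $\Oc_C(k)$ and $(c_*\Oc_Y)(k)$ have the same direct image on $S$ for large $k$, so $c_*\Oc_Y=\Oc_C$.

The complement of $D$ in a fibre of $C$ is the affine curve whose regular functions are those of the complement of $D$ in the fibre of $Y$. Such functions are constant on each connected compact subcurve, and there is no other constraint. This gives (iii), and the last assertion of (ii) on each fibre. That assertion extends to the family by flatness.
\end{proof}

\subsection{Compactifying a deformation of the axes}

\begin{lem}
\label{lem-compact}
Let $s:X\to (S,0)$ be a flat deformation of $L_e$, $e\geq 2$. There is a proper flat family $C\to S$ of curves of genus zero, with $3e$ disjoint sections $\sigma_a,\sigma'_a,\sigma''_a$ ($1\leq a\leq e$) through smooth points of the fibres, such that:

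\noindent{\rm(i)} $C_0$ has $e$ components, the $a$-th of which carries the three marked points of index $a$; it has only one singular point, and $X$ is the germ of $C$ at this point;

\noindent{\rm(ii)} every component of every fibre carries the three marked points of some index.
\end{lem}

\begin{proof}
Extend $L_e\subset\C^e$ to an embedding $X\subset\C^e\times S$. Take the representative given by $\max_a|z_a|<2\rho$, with $\rho$ small. The map $s$ is smooth along $L_e\setminus\{0\}$. So, after shrinking $S$, the sets $X\cap\{|z_a|>\rho\}$ are disjoint, and $(z_a,s)$ maps the $a$-th one isomorphically onto $\{\rho<|z_a|<2\rho\}\times S$. Along it we glue the family of discs $\{\rho<|z_a|\leq\infty\}\times S$, with the sections $z_a=\infty,3\rho,4\rho$.

The resulting family is proper and flat, and satisfies (i). The curve $C_0$ has genus zero and $D=\sum\sigma_a$ is ample on it. Both properties hold for the nearby fibres. Hence each component of a fibre meets $D$, and so contains one of the discs.
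\end{proof}

\section{Minimal singularities as families of curves}
\label{sec-mini}

A Cohen--Macaulay germ satisfies $\mult X\geq\emdim X-\dim X+1$, by~\cite{Ab}. When equality holds, the graded ring $\gr\Oc_X$ of its tangent cone is Cohen--Macaulay, by a theorem of J.~Sally~\cite{Sa}.

\begin{defi}[\cite{Ko}]
A germ $X$ is \emph{minimal} if it is Cohen--Macaulay, if equality holds above, and if $\gr\Oc_X$ is reduced.
\end{defi}

From now on $B=(\C^{n-1},0)$, and $\m$ is the maximal ideal of $\Oc_B$. The next statement is essentially in~\cite[\S3.4]{Ko}. We prove it in the form we need.

\begin{prop}
\label{prop-section}
Let $e\geq3$. A germ $X$ of dimension $n$ is minimal of multiplicity $e$ if and only if there is a flat map $s:X\to B$ with special fibre $L_e$. In that case a general linear projection is such a map.
\end{prop}

\begin{proof}
Let $X$ be minimal. General linear forms $s_1,\dots,s_{n-1}$ are a regular sequence on $\gr\Oc_X$. So $s$ is flat, and the tangent cone of its fibre is the corresponding linear section of the tangent cone of $X$. This section is Cohen--Macaulay, and generically reduced by Bertini's theorem. It is therefore a reduced union of $e$ lines spanning $\C^e$. The fibre is then reduced, with $e$ smooth branches whose tangents are independent. Such a curve is isomorphic to $L_e$.

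Conversely, let $s$ be given, so that $X$ is Cohen--Macaulay. Take $C$ as in lemma~\ref{lem-compact}. By lemma~\ref{lem-contr}~(i) there is a function $z_a$ on $C$ which has a simple pole along $\sigma_a$, has no other pole, and vanishes at the singular point of $C_0$. The map $(z,s)$ embeds $X$ in $\C^e\times B$, with special fibre $L_e$.

For $a\neq b$ put $\alpha_{ab}=z_a\circ\sigma_b\in\m$. The product $(z_a-\alpha_{ab})(z_b-\alpha_{ba})$ has no pole, so it is a function on $B$. Evaluating it on a third section $\sigma_d$ we get
\begin{equation}
\label{eq-X}
(z_a-\alpha_{ab})(z_b-\alpha_{ba})=(\alpha_{ad}-\alpha_{ab})(\alpha_{bd}-\alpha_{ba}).
\end{equation}
These equations lift those of $L_e$, so by flatness they define $X$. They have no linear term. Hence $\emdim X=e+n-1$ and $\mult X\geq e$. As $\mult X\leq\mult L_e=e$, equality holds, and $\gr\Oc_X$ is Cohen--Macaulay.

By~(\ref{eq-X}), the quotient of $\gr\Oc_X$ by $s_1,\dots,s_{n-1}$ is $\C[z]/(z_az_b)$, which is reduced of dimension one. So the $s_i$ form a homogeneous regular sequence with reduced quotient, and $\gr\Oc_X$ is reduced.
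\end{proof}

\begin{rem}
\label{rem-gor}
Since $s$ is flat and $B$ is smooth, $X$ is Gorenstein at a point exactly when the fibre of $s$ is. By section~\ref{sec-genus0}, this means that the fibre is smooth or has a node there.
\end{rem}

\section{Nodal models}
\label{sec-models}

Let $\M_{0,N}$ be the moduli space of stable curves of genus zero with $N$ marked points. We use the following facts from~\cite{Kn} and~\cite{GHP}.

\noindent(M1) It is a smooth projective variety and a fine moduli space.

\noindent(M2) Near each node $\eps$ of a given fibre, the universal curve has an equation $uv=t_\eps$. The functions $t_\eps$ are part of a system of local coordinates on $\M_{0,N}$.

\noindent(M3) The cross-ratios of the marked points embed $\M_{0,N}$ as a closed subvariety of a product of projective lines.

\subsection{The singularity attached to a model}

\begin{defi}
\label{defi-model}
Let $e\geq3$. A \emph{nodal model} over a germ $(S,0)$ is a family $Y\to S$ of stable curves of genus zero, with $3e$ sections $\sigma_a,\sigma'_a,\sigma''_a$, whose special fibre has the form
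$$Y_0=E\cup F_1\cup\dots\cup F_e .$$
Here $E$ is a connected curve and the $F_a$ are disjoint irreducible components. Each $F_a$ meets $E$ in one point and carries the three marked points of index $a$.

Let $c:Y\to C$ be the contraction defined by $D=\sum\sigma_a$. We write $X(Y)$ for the germ of $C$ at the point $c(E)$.
\end{defi}

By lemma~\ref{lem-contr}, $X(Y)\to S$ is a flat deformation of $L_e$ and is compatible with base change. Since $c_*\Oc_Y=\Oc_C$, it only depends on the germ of $Y$ along $E$. For $S=B$ it is a minimal singularity of multiplicity $e$, by prop.~\ref{prop-section}.

\begin{Notation}
\label{nota}
Let $Y$ be a nodal model over $B$. Its tree $\Gamma$ has a vertex for each component of $E$ and an edge for each node of $Y_0$, the legs being the points $E\cap F_a$. Near the node $\eps$ the space $Y$ has an equation $uv=f_\eps$ with $f_\eps\in\m$. This labels $\Gamma$; the labels are well defined up to units. By (M1) and (M2), \emph{every labelled stable tree comes from a nodal model.}

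For a non-empty connected set $U$ of vertices, let $\partial U$ be the set of edges with exactly one end in $U$. Counting half-edges gives
\begin{equation}
\label{eq-boundary}
|\partial U|=2+\sum_{x\in U}(\val(x)-2).
\end{equation}
Let $W_U\subset B$ be the set of common zeros of the $f_\eps$ with $\eps\in\partial U$, and let $W=\bigcup_U W_U$.
\end{Notation}

\begin{prop}
\label{prop-model}
Let $Y$ be a nodal model over $B$, and $X=X(Y)$.

\noindent{\rm(i)} The map $c$ is an isomorphism over the Gorenstein locus $X^\circ$ of $X$, and $X\setminus X^\circ$ is mapped finitely onto $W$.

\noindent{\rm(ii)} The singularity of $X$ is isolated if and only if $W=\{0\}$ and no $f_\eps$ has a critical point on $\{f_\eps=0\}\setminus\{0\}$.

\noindent{\rm(iii)} Suppose that $W$ has codimension at least two, and let $j$ be the inclusion of $X^\circ$ in $X$. Then the germ of $Y$ along $E$ is
$$\Proj\bigoplus_{k\geq0}j_*\,\omega_{X^\circ}^{\otimes k}.$$
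In particular it is determined by $X$.
\end{prop}

\begin{proof}
(i) The nodes of a fibre $Y_b$ correspond to the edges with $f_\eps(b)=0$. Its dual graph is obtained from that of $Y_0$ by collapsing the other edges. So $Y_b$ has a component disjoint from $D$ if and only if $b\in W$. A maximal connected union of such components carries no marked point. By stability it meets the rest of $Y_b$ in at least three points, so its image is not a Gorenstein point (lemma~\ref{lem-contr} and rem.~\ref{rem-gor}). Elsewhere $c$ is an isomorphism and the fibres are nodal.

(ii) By (i) the condition $W=\{0\}$ is necessary. When it holds, $c$ identifies $X\setminus\{0\}$ with the complement of $E$ in a neighbourhood of $E$. The singular points of $Y$ are given by $u=v=f_\eps=df_\eps=0$.

(iii) The sheaf $\omega_Y$ is invertible. It has degree $\val(x)-2>0$ on the component $x$ of $E$, so it is $c$-ample near $E$. The complement of $c^{-1}(X^\circ)$ has dimension at most $\dim W+1\leq n-2$, and $Y$ is Cohen--Macaulay. Hence $c_*\omega_Y^{\otimes k}=j_*\omega_{X^\circ}^{\otimes k}$ for all $k$.
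\end{proof}

\subsection{Trees with one vertex}

\begin{prop}
\label{prop-det}
Suppose that $\Gamma$ has a single vertex, and let $f_1,\dots,f_e$ be the labels of its legs. Then $X(Y)$ is defined in $\C^e\times B$ by the $2\times2$ minors of a matrix
\begin{equation}
\label{eq-matrix}
\begin{pmatrix}z_1&\cdots&z_e\\ w_1z_1+g_1&\cdots&w_ez_e+g_e\end{pmatrix}.
\end{equation}
Here $w_a,g_a\in\Oc_B$, the values $w_a(0)$ are distinct, and $g_a$ is $f_a$ times a unit.
\end{prop}

\begin{proof}
Take a section $\tau$ through a point of $E$ which is smooth on $Y_0$. By lemma~\ref{lem-contr}~(i) there is a function $w$ on $Y$ whose only pole is a simple pole along $\tau$. Likewise, let $z_a$ have a simple pole along $\sigma_a$ only, and normalise it by $z_a\circ\tau=0$. On $Y_0$, the function $w$ is a coordinate on $E$ and is constant on each $F_a$, while $z_a$ is a coordinate on $F_a$ and vanishes on the other components. So the functions $w_a=w\circ\sigma_a$ have distinct values at $0$.

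The product $(w-w_a)z_a$ has no pole, hence is a function $g_a$ on $B$. Near the node $E\cap F_a$, the functions $u=w-w_a$ and $v=z_a$ embed $Y$ in the hypersurface $uv=g_a$. This embedding is an isomorphism on the special fibre, hence an isomorphism by flatness. So $(g_a)=(f_a)$.

The second row of~(\ref{eq-matrix}) is $w$ times the first, so the minors vanish on $X(Y)$. Up to non-zero constants they lift the equations $z_az_b$ of the special fibre. By flatness they generate the ideal.
\end{proof}

\section{An extension property of cross-ratios}
\label{sec-ext}

The restriction on the dimension comes from the next lemma. For a local Artinian $\C$-algebra $A$ we write $B_A=B\times\Spec A$.

\begin{lem}
\label{lem-ext}
Let $Z\subset B$ be an analytic subset of codimension at least three. Every morphism $(B\setminus Z)\times\Spec A\to\M_{0,N}$ extends to $B_A$.
\end{lem}

\begin{proof}
Take first $A=\C$. By (M3) it is enough to extend a holomorphic map $\varphi:B\setminus Z\to\p^1$, which we may assume is not constant. By Levi's theorem $\varphi$ extends to a meromorphic function $g/h$ on $B$, with $g$ and $h$ coprime at every point. At a common zero of $g$ and $h$, this function is not a holomorphic map to $\p^1$. So $\{g=h=0\}$ is contained in $Z$. But this set has codimension at most two if it is not empty. Hence it is empty, and $(g:h)$ extends $\varphi$.

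For general $A$, extend the reduced map first. Shrink $B$ so that its image lies in a coordinate chart. The morphism is then given by sections of $\Oc_B\otimes A$ over $B\setminus Z$, and these extend by Hartogs' theorem.
\end{proof}

\section{Description of minimal singularities by labelled trees}
\label{sec-main}

We can now state the main result. Minimal singularities of multiplicity two are hypersurfaces, and we leave them aside.

\begin{thm}
\label{main-thm}
Let $n\geq4$ and $e\geq3$.

\noindent{\rm(i)} Let $X$ be a minimal singularity of dimension $n$ and multiplicity $e$ whose non-Gorenstein locus has codimension at least four. Then $X\cong X(Y)$ for a nodal model $Y$ over $B$. Any map $s$ as in prop.~\ref{prop-section} can be taken as the projection to $B$.

\noindent{\rm(ii)} The isolated minimal singularities of dimension $n$ and multiplicity $e$ are exactly the germs $X(Y)$ whose labelled tree has $e$ legs and satisfies:
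\begin{itemize}
\item[(a)] for each non-empty connected set $U$ of vertices, the $f_\eps$ with $\eps\in\partial U$ have no common zero other than $0$;
\item[(b)] each $f_\eps$ is regular or has an isolated critical point at $0$.
\end{itemize}
The curve $E$, the tree $\Gamma$ and the germ of $Y$ along $E$ are invariants of $X$.

\noindent{\rm(iii)} A stable tree occurs in {\rm(ii)} if and only if $\val(x)\geq n-1$ for every vertex $x$.
\end{thm}

Before the proof we give a numerical consequence and two examples.

\begin{cor}
Let $X$ be as in {\rm(ii)}, and let $\nu$ be the number of vertices of its tree. Then $\nu(n-3)\leq e-2$. In particular $n\leq e+1$, and if $2n>e+4$ then $X$ is defined by the minors of a $2\times e$ matrix.
\end{cor}

\begin{proof}
Apply~(\ref{eq-boundary}) to the set of all vertices, and use (iii). If $2n>e+4$ then $\nu=1$, and prop.~\ref{prop-det} applies.
\end{proof}

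The bound $n\leq e+1$ also follows from~\cite{HO}.

\begin{Example}
\label{ex-main}
(i) Take $n=e=4$ and the tree with two trivalent vertices. Label it by five general linear forms on $\C^3$: $f_0$ on the inner edge, $f_1,f_2$ on the legs at one vertex, and $f_3,f_4$ on the legs at the other. A model is obtained from the hypersurface $ww'=f_0$ of $\p^1\times\p^1\times B$ by blowing up the four ideals
$$(1/w,f_1),\quad (w-1,f_2),\quad (1/w',f_3),\quad (w'-1,f_4).$$
The singularity $X(Y)$ is isolated. Its coordinates $z_1=f_1w$ and $z_3=f_3w'$ satisfy $z_1z_3=f_0f_1f_3$. So its tangent cone is reducible, and it is not a cone.

\noindent(ii) The cone $\C^3/\pm1$ over the Veronese surface is an isolated minimal singularity with $n=3$ and $e=4$. Its canonical class has order two, so the $\Proj$ of its canonical algebra is the germ itself. By prop.~\ref{prop-model}~(iii) it has no nodal model. Its products with smooth germs show that codimension four is needed in thm.~\ref{main-thm}~(i), for every $n$.
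\end{Example}

We prove (i) in a slightly more general form, which will be used for deformations.

\begin{prop}
\label{prop-key}
Let $A$ be a local Artinian $\C$-algebra and $X_A\to B_A$ a flat deformation of $L_e$, $e\geq3$. Let $Z\subset B$ be the set of points whose fibre is not Gorenstein. If $Z$ has codimension at least three, then $X_A\cong X(Y)$ over $B_A$, for a nodal model $Y$ over $B_A$.
\end{prop}

\begin{proof}
{\bf A) A family of stable curves --} Let $C\to B_A$ be the compactification given by lemma~\ref{lem-compact}. The set $Z$ is analytic, being the image of the non-Gorenstein locus of a proper map. Outside $Z$ the fibres of $C$ are nodal, and each of their components carries at least three marked points. They are therefore stable, and they define a morphism $(B\setminus Z)\times\Spec A\to\M_{0,3e}$.

By lemma~\ref{lem-ext} this morphism extends to $B_A$. Let $Y\to B_A$ be the pull-back of the universal curve. Outside $Z$ we have an isomorphism $Y\cong C$ which respects the sections.

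\medskip
{\bf B) The family $C$ is the contraction of $Y$ --} Use $D=\sum\sigma_a$ on both families. The graded algebras $R(Y)$ and $R(C)$ are isomorphic outside $Z$. Their graded pieces are locally free over $\Oc_B\otimes A$. So the isomorphism and its inverse extend across $Z$, by Hartogs' theorem, and remain multiplicative.

As $D$ is ample on the fibres of $C$, we have $C=\Proj R(C)=\Proj R(Y)$. The contraction $c:Y\to C$ respects the $3e$ sections, since it does so outside $Z$.

\medskip
{\bf C) The special fibre of $Y$ --} The components of $Y_0$ which meet $D$ correspond bijectively to the $e$ components of $C_0$. Call $F_a$ the one which meets $\sigma_a$. The $3e$ marked points of $Y_0$ have distinct images in $C_0$, all of them smooth points.

Suppose that a maximal connected contracted subcurve lies over a smooth point of $C_0$. By lemma~\ref{lem-contr}~(iii) it meets the rest of $Y_0$ in one point, and it carries at most one marked point. This contradicts stability. So $Y_0\to C_0$ is an isomorphism over the smooth locus, and $F_a$ carries the three marked points of index $a$.

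The singular point of $C_0$ is not a node, because $e\geq3$. Its preimage is therefore a connected curve $E$, which meets each $F_a$ in one point. Two of the $F_a$ could only meet at a point of $E$, and this is impossible on a nodal curve. Thus $Y$ is a nodal model, and $X(Y)=X_A$.
\end{proof}

\begin{proof}[Proof of thm.~\ref{main-thm}]
(i) By rem.~\ref{rem-gor}, the set $Z$ is the image under $s$ of the non-Gorenstein locus of $X$. So $\dim Z\leq n-4=\dim B-3$, and prop.~\ref{prop-key} applies with $A=\C$.

(ii) An isolated singularity of dimension $n\geq4$ satisfies the hypothesis of (i). The rest follows from prop.~\ref{prop-model}~(ii) and (iii). The legs are recovered from the germ of $Y$ along $E$, because $\omega_Y$ has degree $\val(x)-2$ on the component $x$.

(iii) Condition (a) for $U=\{x\}$ requires at least $n-1$ functions. Conversely, if all valences are at least $n-1$, then $|\partial U|\geq n-1$ for all $U$ by~(\ref{eq-boundary}). General linear forms then satisfy (a) and (b).
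\end{proof}

\section{Polar varieties and the Artin component}
\label{sec-cons}

\subsection{Polar varieties}
Following~\cite{LT}, the polar variety $P_k$ of codimension $k$ of an $n$-dimensional germ is the closure of the critical locus of a general linear projection to $\C^{n-k+1}$, restricted to the smooth part.

\begin{cor}
Let $X$ be as in thm.~\ref{main-thm}~{\rm(ii)}, with $s$ a general linear projection. Then $P_2(X)$ is a union of germs indexed by the edges of $\Gamma$, any two of which meet only at $0$. The map $s$ sends the germ of index $\eps$ isomorphically onto $H_\eps=\{f_\eps=0\}$. For $2\leq k\leq n-1$, this identifies $P_k(X)$ with the union of the $P_{k-2}(H_\eps)$.
\end{cor}

\begin{proof}
We may compute on $Y\setminus E$. The critical points of $s$ are the nodes of its fibres. They form the disjoint sets $\{u=v=f_\eps=0\}$, each of which is a section of $s$ over $H_\eps$. At such a point the image of $ds$ is the tangent space of $H_\eps$. So, for a linear surjection $\pi:B\to\C^{n-k+1}$, the critical points of $\pi\circ s$ are the lifts of those of the restrictions $\pi|H_\eps$. Finally, $\pi\circ s$ is general when $s$ and $\pi$ are.
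\end{proof}

\subsection{A criterion for simultaneous resolution}
The Artin component of a rational surface singularity parametrises the deformations which have a simultaneous resolution after a finite base change~\cite{Ar}.

\begin{cor}
\label{cor-artin}
Let $X\to S$ be a deformation of a normal minimal surface singularity $X_0$ over a smooth germ. Suppose that the fibres have at most rational double points outside an analytic subset of codimension at least two in $S$. Then the deformation comes from the Artin component.
\end{cor}

\begin{proof}
For double points every deformation does, so let $e\geq3$. Take a function $x$ on $X$ which cuts out $L_e$ on $X_0$. With the map to $S$, it makes $X$ a flat deformation of $L_e$ over $B=(\C,0)\times S$. The non-Gorenstein locus of $X$ has dimension at most $\dim S-2=\dim B-3$. So $X=X(Y)$ by prop.~\ref{prop-key}.

The space $Y$ is flat over $S$. By prop.~\ref{prop-model}~(i), $c$ induces a proper modification of each fibre of $X\to S$, which is an isomorphism over the smooth points. The surface over $0\in S$ thus has only isolated singularities $uv=f_\eps(x,0)$, which are of type $A_k$. These are resolved simultaneously after a finite base change~\cite{Br}.
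\end{proof}

\section{Deformations}
\label{sec-def}

Let $\Sigma_n$ be the cone over the Segre variety $\p^1\times\p^{n-2}$, i.e.\ the germ at $0$ of the $2\times(n-1)$ matrices of rank at most one. It has dimension $n$, and it is rigid for $n\geq4$ by~\cite{GK}. Recall that every isolated singularity has a semi-universal deformation~\cite{Gr}.

\begin{thm}
\label{thm-def}
Let $X$ be an isolated minimal singularity of dimension $n\geq4$ and multiplicity $e\geq3$, with labelled tree $\Gamma$. Put
$$N(X)=\sum_{\val(x)=n-1}\dim_\C\Oc_B/(f_\eps:\eps\in\partial\{x\}).$$

\noindent{\rm(i)} The base of the semi-universal deformation of $X$ is smooth.

\noindent{\rm(ii)} Its general fibre has exactly $N(X)$ singular points, all isomorphic to $\Sigma_n$. The germ $X$ is smoothable if and only if all the valences of $\Gamma$ are at least $n$. It is rigid if and only if $X\cong\Sigma_n$.

\noindent{\rm(iii)} There is a one-parameter deformation of $X$ whose general fibre has a point of multiplicity $e$ with tangent cone the cone over a smooth rational normal scroll.
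\end{thm}

\begin{proof}
(i) Let $X_A$ be a deformation of $X$ over a local Artinian algebra $A$, and let $A'\to A$ be a surjection of such algebras. Lift $s$ to a map $X_A\to B_A$. This map is flat, because $X_A$ is flat over $A$ and $X$ is flat over $B$. Here $Z=\{0\}$, so prop.~\ref{prop-key} gives $X_A=X(Y_A)$, with $Y_A$ induced by a morphism $B_A\to\M_{0,3e}$.

The target is smooth, so this morphism lifts to $B_{A'}$: we lift its components in a chart. We get a nodal model $Y_{A'}$. The germ $X(Y_{A'})$ is flat over $A'$ and restricts to $X_A$. Thus the deformations of $X$ are unobstructed.

\smallskip
(ii) By (M2), any deformation of the labels comes from a nodal model over $B\times(\C,0)$ extending $Y$, and so gives a deformation $X_t$ of $X$. We take the labels $f_\eps-t\gamma_\eps$, with constants $\gamma_\eps\neq0$ chosen as follows.

If a set $J$ of edges contains some $\partial U$, the map $f_J=(f_\eps)_{\eps\in J}$ is finite by thm.~\ref{main-thm}~(ii)(a). Let $\Delta_J\subset(\C^J,0)$ be its image if $|J|\geq n$, and its set of critical values if $|J|=n-1$. In both cases this is a proper analytic subgerm. For general $\gamma$ we therefore have $(t\gamma_\eps)_{\eps\in J}\notin\Delta_J$, for all such $J$ and all small $t\neq0$.

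Fix such a $t$. The hypersurfaces $uv=f_\eps-t\gamma_\eps$ are smooth, so the only singular points of $X_t$ are the images of the contracted curves. These curves lie over the common zeros of the $f_\eps-t\gamma_\eps$ with $\eps\in\partial U$, for the various $U$. By the choice of $\gamma$, there are such zeros only if $|\partial U|=n-1$. If $U$ has at least two vertices, then $|\partial U|\geq 2n-4\geq n$ by~(\ref{eq-boundary}). So $U$ is a single vertex $x$ of valence $n-1$.

For this vertex the number of common zeros is the degree of $f_{\partial\{x\}}$, which is the corresponding term of $N(X)$. At each of these zeros $b$, the $n-1$ functions $f_\eps-t\gamma_\eps$ with $\eps\in\partial\{x\}$ are local coordinates, and no other label vanishes. The curve over $(b,t)$ thus consists of one contracted component and $n-1$ others. Keep one triple of marked points on each of the latter. This gives a nodal model over $(B,b)$ with one vertex and $n-1$ legs, and does not change the germ of the contraction. By prop.~\ref{prop-det}, this germ is defined by the minors of a $2\times(n-1)$ matrix whose entries are coordinates on $\C^{n-1}\times(B,b)$. It is $\Sigma_n$.

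So $X_t$ has exactly $N(X)$ singular points, and they are rigid. In the semi-universal base, the points whose fibre has $T^1=0$ form the complement of an analytic subset. This complement is not empty, and by (i) it is connected and dense. Over it the singularities of the fibres are locally constant, by rigidity. Hence all these fibres have the same singularities as $X_t$. This applies to any smooth fibre, and to $X$ itself if it is rigid. The assertions of (ii) follow, since each term of $N(X)$ is positive.

\smallskip
(iii) Since $e\geq n-1$, there are non-zero linear forms $\ell_1,\dots,\ell_e$ on $\C^{n-1}$ which span its dual. We add $t$ to the label of each inner edge and $t\ell_a$ to the label $f_a$ of the $a$-th leg. For small $t\neq0$ the curve over $(0,t)$ keeps only the nodes given by the legs. We thus have a nodal model with one vertex, and a minimal singular point of multiplicity $e$ on $X_t$, given by a matrix~(\ref{eq-matrix}).

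The linear parts $\lambda_a$ of the $g_a$ are non-zero multiples of the forms $d_0f_a+t\ell_a$. For all but finitely many $t$, they are non-zero and span the dual of $\C^{n-1}$. The tangent cone is contained in the set $V\subset\C^e\times\C^{n-1}$ where the rows $(z_a)$ and $(w_a(0)z_a+\lambda_a)$ are dependent. These rows vanish simultaneously only at the origin.

For $(\xi:\eta)\in\p^1$ consider the $e$ linear equations
$$(\eta-\xi w_a(0))\,z_a=\xi\lambda_a .$$
They are independent, since the left-hand side vanishes identically for at most one $a$, and then $\xi\lambda_a\neq0$. Their solutions form a vector bundle of rank $n-1$ on $\p^1$, and $V\setminus\{0\}$ is isomorphic to the complement of its zero section. So $V$ is the cone over a smooth scroll, irreducible of dimension $n$. The tangent cone is reduced of dimension $n$, hence equal to $V$.
\end{proof}

\begin{Example}
The singularity of example~\ref{ex-main}~(i) has two vertices of valence $3=n-1$ and linear labels. So it is not smoothable, and its general deformation has two points $\Sigma_4$. By contrast, the isolated singularities with $n=e=4$ and one vertex are all smoothable.
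\end{Example}

We close with the limits of the method.

\begin{rem}
\label{rem-final}
(a) For $n=3$ the base $B$ is a surface, and the cross-ratios may be indeterminate at the origin. By prop.~\ref{prop-section}, the total space of any one-parameter smoothing of a normal minimal surface singularity of multiplicity at least three is an isolated minimal threefold singularity. So all the smoothing components described in~\cite{Sand} contribute in this dimension. Koll\'ar's conjecture that smoothings of rational surface singularities have finitely generated canonical algebras was recently disproved in~\cite{SC}. For minimal singularities, thm.~\ref{main-thm}~(i) and prop.~\ref{prop-model}~(iii) give finite generation as soon as the non-Gorenstein locus has codimension at least four.

\noindent(b) If the tangent cone is not reduced, the curves cut out by $s$ need not have genus zero, and our proof does not apply. We do not know whether cor.~\ref{cor-artin} holds for all rational surface singularities.
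\end{rem}

\begin{thebibliography}{99}

\bibitem{Ab} S.~Abhyankar, \emph{Local rings of high embedding dimension}, Amer. J. Math. 89 (1967), 1073--1077.

\bibitem{Ar} M.~Artin, \emph{Algebraic construction of Brieskorn's resolutions}, J. Algebra 29 (1974), 330--348.

\bibitem{Br} E.~Brieskorn, \emph{Singular elements of semi-simple algebraic groups}, Actes du Congr\`es International des Math\'ematiciens (Nice, 1970), t.~2, 279--284.

\bibitem{DJ-VS} T.~de Jong and D.~van Straten, \emph{On the deformation theory of rational surface singularities with reduced fundamental cycle}, J. Algebraic Geom. 3 (1994), 117--172.

\bibitem{Sand} T.~de Jong and D.~van Straten, \emph{Deformation theory of sandwiched singularities}, Duke Math. J. 95 (1998), 451--522.

\bibitem{EH} D.~Eisenbud and J.~Harris, \emph{On varieties of minimal degree (a centennial account)}, Proc. Sympos. Pure Math. 46, Part 1 (1987), 3--13.

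\bibitem{GHP} L.~Gerritzen, F.~Herrlich and M.~van der Put, \emph{Stable $n$-pointed trees of projective lines}, Indag. Math. 50 (1988), 131--163.

\bibitem{Gr} H.~Grauert, \emph{\"Uber die Deformation isolierter Singularit\"aten analytischer Mengen}, Invent. Math. 15 (1972), 171--198.

\bibitem{GK} H.~Grauert and H.~Kerner, \emph{Deformationen von Singularit\"aten komplexer R\"aume}, Math. Ann. 153 (1964), 236--260.

\bibitem{HO} R.~Hartshorne and A.~Ogus, \emph{On the factoriality of local rings of small embedding codimension}, Comm. Algebra 1 (1974), 415--437.

\bibitem{Ka} U.~Karras, \emph{Normally flat deformations of rational and minimally elliptic singularities}, Proc. Sympos. Pure Math. 40, Part 1 (1983), 619--639.

\bibitem{Kn} F.~Knudsen, \emph{The projectivity of the moduli space of stable curves, II}, Math. Scand. 52 (1983), 161--199.

\bibitem{Ko} J.~Koll\'ar, \emph{Toward moduli of singular varieties}, Compositio Math. 56 (1985), 369--398.

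\bibitem{LT} L\^e D.T. and B.~Teissier, \emph{Vari\'et\'es polaires locales et classes de Chern des vari\'et\'es singuli\`eres}, Ann. of Math. 114 (1981), 457--491.

\bibitem{Pi} H.~Pinkham, \emph{Deformations of algebraic varieties with $G_m$ action}, Ast\'erisque 20 (1974).

\bibitem{Po} A.~Polishchuk, \emph{Moduli of curves as moduli of $A_\infty$-structures}, Duke Math. J. 166 (2017), 2871--2924.

\bibitem{Sa} J.~Sally, \emph{On the associated graded ring of a local Cohen--Macaulay ring}, J. Math. Kyoto Univ. 17 (1977), 19--21.

\bibitem{SC} \emph{Smoothing components of normal surface singularities and Koll\'ar's conjecture}, preprint (2026), arXiv:2612.16025.

\bibitem{Sm} D.~Smyth, \emph{Towards a classification of modular compactifications of $M_{g,n}$}, Invent. Math. 192 (2013), 459--503.

\bibitem{Sp} M.~Spivakovsky, \emph{Sandwiched singularities and desingularization of surfaces by normalized Nash transformations}, Ann. of Math. 131 (1990), 411--491.

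\bibitem{St} J.~Stevens, \emph{On the classification of rational surface singularities}, arXiv:1204.0269.

\bibitem{Xa} S.~Xamb\'o, \emph{On projective varieties of minimal degree}, Collect. Math. 32 (1981), 149--163.

\end{thebibliography}

\end{document}
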